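\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\bG}{\mathbf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
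\DeclareMathOperator{\Cov}{Cov}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{The optimal strong convergence rate for approximations of the stochastic Burgers and Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal rate of strong approximation, at a given time, for parabolic SPDEs with additive space-time white noise whose nonlinearity contains derivatives. The optimal temporal rate is $5/4$ for the stochastic Burgers equation and $3/2-d/8$ for the stochastic Cahn--Hilliard equation in dimension $d\le3$. An explicit, fully discrete scheme attains these rates in every $L^p(\Omega)$ and uniformly in space, up to an arbitrarily small loss. For point values, the corresponding rates in terms of the total cost are $5/6$ and $(12-d)/(8+2d)$. No algorithm based on linear measurements of the noise is faster, even in probability and even if the measurements are chosen adaptively.

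\medskip\noindent
{\sc Mathematics Subject Classification (2020): 60H15, 60H35, 65C30}
\end{abstract}

\section{Introduction}

Let $\xi$ be space-time white noise on the torus $\T^d$ and consider
\begin{equation}\label{eq:SPDE}
\partial_tu+(-\Delta)^{\sigma/2}u=DG(u)+\xi .
\end{equation}
Here $G:\R\to\R$ is smooth, $D=\sum_{|\ell|\le\alpha}a_\ell\partial^\ell$ has constant real coefficients, $\sigma>d$ and $\sigma\ge2\alpha$. The two model cases are the stochastic Burgers equation,
\begin{equation}\label{B}
d=1,\qquad\sigma=2,\qquad D=\partial_x,\qquad G(u)=u^2,\tag{B}
\end{equation}
and the stochastic Cahn--Hilliard equation,
\begin{equation}\label{CH}
d\le3,\qquad\sigma=4,\qquad D=\Delta,\qquad G(u)=u^3-u.\tag{CH}
\end{equation}

Djurdjevac, Gerencs\'er and Kremp \cite{DGK2} proved, under some further restrictions on the exponents, that the accelerated exponential Euler scheme for \eqref{eq:SPDE} converges in probability with temporal rate\footnote{In the introduction we ignore arbitrarily small losses in the exponents.} $\frac32-\frac d{2\sigma}-\frac\alpha\sigma$. This leaves open how fast \eqref{eq:SPDE} can be approximated at all, and whether high rates are possible in $L^p(\Omega)$.

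We answer the first question for the solution at a given time $T$, and the second for the two model cases. The optimal temporal rate is
\begin{equation}\label{eq:rho}
\rho=\frac32-\frac d{2\sigma}=1+H,\qquad\text{where}\quad H=\frac{\sigma-d}{2\sigma}\in\Big(0,\frac12\Big).
\end{equation}
It exceeds $1$ and does not depend on the order of $D$. With $n$ Wiener integrals, the best possible error for $u(T,x)$ is of order $n^{-\beta}$, where
\begin{equation}\label{eq:beta}
\beta=\frac{\rho}{1+d/\sigma}=\frac{3\sigma-d}{2(\sigma+d)},
\end{equation}
and it is reached with an almost linear number of operations. The upper bounds hold in probability for every equation \eqref{eq:SPDE} with a global solution, and in all $L^p(\Omega)$ for \eqref{B} and \eqref{CH}. The lower bounds hold whenever the equation is not linear.

\subsection{Literature overview}

Schemes based on the increments of the noise on a uniform grid are subject to the order barrier of Davie and Gaines \cite{DG}. Jentzen and Kloeden \cite{JK} proposed to sample the stochastic convolution instead, and Jentzen \cite{Jentzen} used two linear functionals per step and Fourier mode, as we shall do. For reaction-diffusion equations ($\sigma=2$, $d=1$, $\alpha=0$), temporal rate $1$ was proved in \cite{DGK1}, together with its optimality for the samples used there. Anzeletti, Gerencs\'er and Kremp \cite{AGK} then raised the spatial rate to $3/2$, which gives rate $3/5$ in terms of the cost. Like them, we approximate only the difference between the solution and the stochastic convolution. Minimal errors and the benefit of non-uniform time grids were studied for stochastic heat equations by M\"uller-Gronbach, Ritter and Wagner \cite{MGR,MGRW}.

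For \eqref{B}, rate $1/4$ in probability is due to Printems \cite{Printems}. Cui and Sun \cite{CS} recently obtained rate $1/4$ in $L^p(\Omega)$, by a stability estimate whose constant is polynomial in the size of the solution. For \eqref{CH} with $d=1$, Cui, Hong and Sun \cite{CHS} proved rate $3/4$ in $L^p(\Omega)$, using monotonicity in a negative Sobolev norm. Our stability arguments in Section~\ref{sec:ex} follow these two ideas. For $d=2,3$ the existence of any rate in $L^p(\Omega)$ is described as open in \cite{DGK2}.

Table~\ref{table} compares the rates. Note that \cite{DGK2} bounds the error uniformly in time, whereas our rates concern one prescribed time; see Remark~\ref{rem:scope}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&$d$&Known in $L^p(\Omega)$&In probability \cite{DGK2}&Optimal rate $\rho$&Optimal rate $\beta$\\
\hline
\eqref{B}&1&$1/4$ \cite{CS}&$3/4$&$5/4$&$5/6$\\
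\hline
&1&$3/4$ \cite{CHS}&$7/8$&$11/8$&$11/10$\\
\eqref{CH}&2&none&$3/4$&$5/4$&$5/6$\\
&3&none&$5/8$&$9/8$&$9/14$\\
\hline
\end{tabular}
\caption{Earlier temporal rates, and the optimal rates in $L^p(\Omega)$ in terms of the number of time steps ($\rho$) and of the total cost ($\beta$).}\label{table}
\end{table}

\subsection{Proof strategy and power counting}

With step size $h$ we measure the noise on about $h^{-1-d/\sigma}=h^{-2+2H}$ parabolic cells. Let $\cG$ be the resulting information and let $\delta$ be the part of the stochastic convolution that is independent of $\cG$. It has size $h^H$.

\begin{itemize}
\item \emph{The barrier.} The nonlinearity contains the term $G''(u)\delta^2/2$. Its fluctuations have size $h^{2H}$ and are almost independent from cell to cell. Their average therefore has size $h^{2H}h^{1-H}=h^\rho$, and it cannot be predicted from $\cG$. Obstructions from the second Wiener chaos go back to \cite{CC,DG}. We turn this one into a lower bound by finding a large space of perturbations of the noise on which the quantity of interest is strictly convex.

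\item \emph{The conditional mean.} Write $u=m+\delta+e$ with $m=\E[u\,|\,\cG]$. A Gaussian Poincar\'e inequality shows that $e=O(h^{1/2+H})$. The loss with respect to $h^\rho$ comes only from the singularity of the kernel of $De^{-t(-\Delta)^{\sigma/2}}$ at $t=0$. At time $T$ it is removed by grading the grid.

\item \emph{Closure.} Since $e^2=O(h^{1+2H})$ is negligible, $m$ solves a closed equation up to an error $h^\rho$. This equation has a variance correction of size $h^{2H}$. It also has a memory term of size up to $h^{1/2+2H}$, which comes from the correlation of $\delta$ and $e$ and is relevant because of the derivatives in $D$. Computing the conditional mean from an equation with memory is the idea of optimal prediction \cite{CHK}.

\item \emph{Discretisation.} The conditional mean is essentially smooth within each cell. A slightly oversampled exponential collocation method (cf.\ \cite{HO}) thus computes it at almost linear cost. Neither exponential moments nor stochastic sewing are needed.
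\end{itemize}

Section~\ref{sec:setting} defines the scheme and states the results, and Section~\ref{sec:prelim} contains the linear estimates. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:ex} verifies the assumptions for \eqref{B} and \eqref{CH}.

\section{Setting and statement}\label{sec:setting}

Fix $T>0$ and put $\T^d=\R^d/\Z^d$ and $Q=[0,T]\times\T^d$. We view $\xi$ as an isonormal process on $L^2(Q)$, with natural filtration $(\cF_t)$. Let $A=(-\Delta)^{\sigma/2}$, with eigenfunctions $e_k(x)=e^{2\pi ik\cdot x}$ and eigenvalues $\lambda_k=|2\pi k|^\sigma$. Let $P_t=e^{-tA}$, let $K_t$ be the convolution kernel of $DP_t$, and set
\[
(\cS f)_t=\int_0^tP_{t-s}f_s\,ds,\qquad(\cI f)_t=\int_0^tDP_{t-s}f_s\,ds .
\]
With the stochastic convolution $O=\cS\xi$, the mild form of \eqref{eq:SPDE} is
\begin{equation}\label{eq:mild}
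u=Y+v,\qquad Y_t=P_tu_0+O_t,\qquad v=\cI G(u).
\end{equation}
We write $\norm\cdot_\infty$ for the supremum norm in space and time, $\cC^\theta=B^\theta_{\infty,\infty}(\T^d)$, and $\bH^\theta$ for the $L^2$-based Sobolev spaces. For $\eta\in(0,1/2)$ let
\[
\norm f_\eta=\sup_t\norm{f_t}_{\cC^{\sigma\eta}}+\sup_{s\ne t}|t-s|^{-\eta}\norm{f_t-f_s}_{L^\infty}.
\]

\begin{assumption}\label{ass:1}
We have $\sigma>d$, $\sigma\ge2\alpha$ and $G\in C^\infty(\R)$. The initial condition is deterministic and belongs to $\cC^\theta$ for all $\theta<\frac{\sigma-d}2$. Almost surely, \eqref{eq:mild} has a continuous solution on $Q$.
\end{assumption}

For bounds in $L^p(\Omega)$ we need more. Below, $\cI a$ is the operator $f\mapsto\cI[af]$.

\begin{assumption}\label{ass:2}
The function $G$ and each of its derivatives grow at most polynomially. There are $\eta_0\in(0,H)$ and $C<\infty$ with the following properties.
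\begin{enumerate}
\item[(a)] If $\norm y_{\eta_0}<\infty$, the equation $u=y+\cI G(u)$ has a continuous solution on $Q$, and $\norm u_\infty\le C(1+\norm y_{\eta_0})^C$.
\item[(b)] If $a:Q\to G'(\R)$ and $f:Q\to\R$ are continuous, then $\norm{(1-\cI a)^{-1}f}_\infty\le C(1+\norm a_\infty)^C\norm f_\infty$.
\end{enumerate}
\end{assumption}

This holds if $G\in C_c^\infty(\R)$. By Proposition~\ref{prop:ex} it also holds for \eqref{B} and \eqref{CH}.

\paragraph{The measurements.} For $M\ge2$ let
\[
t_j=T-T(1-j/M)^2,\qquad I_j=(t_j,t_{j+1}],\qquad h_j=|I_j|=\frac{T(2(M-j)-1)}{M^2}\le h:=\frac{2T}M .
\]
The sets $\Lambda_j=\{k\in\Z^d:\lambda_kh_j\le1\}$ increase with $j$. Let $\mathbb V\subset L^2(Q)$ consist of the real functions whose $k$-th Fourier coefficient, restricted to $I_j$, vanishes if $k\notin\Lambda_j$ and lies in the kernel of $\partial_t(\partial_t-\lambda_k)$ if $k\in\Lambda_j$. Since $d<\sigma$,
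\begin{equation}\label{eq:dim}
\dim\mathbb V\lesssim\sum_{j<M}h_j^{-d/\sigma}\lesssim M^{1+d/\sigma}.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\mathbb V$, and let $\cG$ be generated by $\xi(f)$, $f\in\mathbb V$. For a nonzero mode in $\Lambda_j$ we thus observe, on $I_j$, the Brownian increment and the increment used in \cite{JK}. Define
\[
\bar O=\cS\Pi\xi=\E[O\,|\,\cG],\qquad\delta=O-\bar O,\qquad\bar Y_t=P_tS_{h^{-1/\sigma}}u_0+\bar O_t .
\]
Here $S_N$ is a smooth Fourier cutoff, with symbol $1$ for $|2\pi k|\le N/2$ and $0$ for $|2\pi k|\ge N$. The Gaussian field $\delta$ is independent of $\cG$, and its law is invariant under spatial translations and under $x\mapsto-x$.

\paragraph{The effective nonlinearity.} Fix $\kappa\in(0,H]$ and put $L=\lceil M^\kappa\rceil$, $q=\lceil1/H\rceil$ and $\bG=(G,G',\dots,G^{(q+1)})$. Consider the deterministic functions
\[
\mu_i(t)=\frac{\E\,\delta(t,x)^i}{i!},\qquad\Gamma_{il}(t,s,x-y)=\frac{\Cov\big(\delta(t,x)^i,\delta(s,y)^l\big)}{i!\,l!}.
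\]
Let $\cA$ replace a function by its time average on each $I_j$. For $g=(g_0,\dots,g_{q+1}):Q\to\R^{q+2}$ and $t\in I_j$ define
\begin{align}
\cN(g)(t)&=\sum_{i,l=1}^qg_{i+1}(t)\int_{t_{(j-L)\vee0}}^t\big(K_{t-s}\,\Gamma_{il}(t,s,\cdot)\big)*g_l(s)\,ds,\label{eq:N}\\
\Psi(g)&=\sum_{i=0}^q\mu_ig_i+\cA\cN(g).\label{eq:Psi}
\end{align}
Up to any grid point, $\Psi(g)$ depends only on the values of $g$ up to that point.

\paragraph{The scheme.} On $I_j\times\T^d$ let $\cP$ denote polynomial interpolation in time at $L+1$ Chebyshev points, combined with trigonometric interpolation in space at $(2N_j+1)^d$ equispaced points, where $N_j=\lceil Lh_j^{-1/\sigma}\rceil$. We construct $g$ step by step. If $g$ is known up to time $t_j$, extend it to $I_j$ by
\begin{equation}\label{eq:scheme}
g^{[0]}=0,\qquad g^{[r+1]}=\cP\,\bG\big(\bar Y+W^{[r]}\big)\quad(r=0,1,2),\qquad g=g^{[3]},
\end{equation}
where $W^{[r]}=\cI\Psi(g^{[r]})$ and $g^{[r]}=g$ on the earlier steps. Finally, put
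\[
W=\cI\Psi(g),\qquad U^M=Y_T+\big((-M)\vee W_T\wedge M\big).
\]
As in the accelerated exponential Euler scheme, the Gaussian part $Y_T$ is kept exactly. Its value at a given point costs one more Wiener integral.

\begin{theorem}\label{thm:upper}
Let Assumption~\ref{ass:1} hold and let $\kappa\in(0,H]$ and $\eps>0$.
\begin{enumerate}
\item[(i)] The trigonometric polynomial $W_T$ is computed from $O(M^{1+d/\sigma})$ Wiener integrals with $O(M^{1+d/\sigma+(d+4)\kappa})$ arithmetic operations and evaluations of $\bG$.
\item[(ii)] As $M\to\infty$, $M^{\rho-\eps}\norm{u_T-U^M}_{L^\infty}\to0$ in probability.
\item[(iii)] If Assumption~\ref{ass:2} holds as well, then for every $p<\infty$ there is a constant $C$ such that, for all $M$,
\[
\big(\E\norm{u_T-U^M}_{L^\infty}^p\big)^{1/p}\le CM^{-\frac32+\frac d{2\sigma}+\eps}.
\]
\end{enumerate}
\end{theorem}

In (i) we regard the Fourier coefficients of $u_0$ and the weights of the scheme as given. The weights are deterministic, do not depend on $G$ or $u_0$, and their number obeys the same bound as the number of operations.

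For the lower bound we use two classes of algorithms. Both may use a random seed independent of $\xi$, and both return an arbitrary measurable function of the seed and their observations. An \emph{$M$-step algorithm} observes $\xi(f_{k,i}\otimes e_k)$ for all $k\in\Z^d$ and $1\le i\le M$, with arbitrary deterministic $f_{k,i}\in L^2([0,T];\mathbb C)$. Up to a constant factor in $M$, this includes our scheme and all schemes that use Wiener increments or values of $O$ on a deterministic grid with $M$ points. An \emph{adaptive algorithm with $n$ measurements} observes $\xi(f_1),\dots,\xi(f_n)$, where $f_i\in L^2(Q)$ may depend measurably on the seed and on the earlier observations.

\begin{theorem}\label{thm:lower}
Let Assumption~\ref{ass:1} hold, let $G$ not be affine, and let $\nu$ be a finite signed measure on $\T^d$ with $D^*\nu\ne0$. There is $c>0$ such that, for all large $M$,
\[
\p\Big(|\langle\nu,u_T\rangle-Z|\ge cM^{-\frac32+\frac d{2\sigma}}\Big)\ge c
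\]
whenever $Z$ is the output of an $M$-step algorithm or of an adaptive algorithm with at most $M^{1+d/\sigma}$ measurements.
\end{theorem}

If $D\ne0$, one may take for $\nu$ a Dirac mass. Together with Proposition~\ref{prop:ex} this gives the following.

\begin{corollary}\label{cor}
Consider \eqref{B} or \eqref{CH} with $u_0$ as in Assumption~\ref{ass:1}, and let $x\in\T^d$ and $1\le p<\infty$. Let $\mathbf e_n$ be the smallest error in $L^p(\Omega)$ with which $u(T,x)$ can be approximated by adaptive algorithms with $n$ measurements. Then, for every $\eps>0$,
\[
cn^{-\beta}\le\mathbf e_n\le C_\eps n^{-\beta+\eps},
\]
with $\beta$ from \eqref{eq:beta}. The upper bound is attained without adaptivity and with $O(n^{1+\eps})$ operations.
\end{corollary}

\begin{remark}\label{rem:scope}
Uniformly in time, the proof gives rate $1/2+H$ for $u-Y-W$, which for $\sigma=2\alpha$ is the rate of \cite{DGK2}. We claim the rate $\rho$ only at time $T$. If the whole profile $u_T$ is wanted in $L^2(\T^d)$, then $Y_T$ must be truncated too, and $n$ modes leave an error of order $n^{-(\sigma-d)/(2d)}$. For \eqref{CH} with $d=1$ the rate is then still $11/10$. In the other model cases the nonlinear equation is simulated with the same rate as the linear one. The range $\sigma/2<\alpha<\sigma$ is not covered by our proofs.
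\end{remark}

\section{Preliminaries}\label{sec:prelim}

Constants implicit in $\lesssim$ never depend on $M$. We use standard facts on Besov spaces from \cite[Chapter 2]{BCD}. On the Littlewood--Paley block of frequency $2^n$, $n\ge0$, the operator $P_t$ has norm $O(e^{-ct2^{n\sigma}})$ in every $L^p$. As $\alpha\le\sigma/2$, it follows that for $t\le2T$, $\gamma\ge0$ and $1\le p\le r\le\infty$,
\begin{equation}\label{eq:HK}
\norm{D(1+A)^\gamma P_t}_{L^p\to L^r}\lesssim t^{-\frac12-\gamma-\frac d\sigma(\frac1p-\frac1r)},\qquad\norm{K_t}_{\bH^{\sigma\gamma}}\lesssim t^{H-1-\gamma}.
\end{equation}
Put $\norm f_*=\sup_t(t+h)^{1/2}\norm{f_t}_{L^\infty}$. For $\eta<1/2$ and large $p$, \eqref{eq:HK} gives
\begin{equation}\label{eq:I}
\norm{\cI f}_\eta\lesssim\norm f_\infty,\qquad\norm{\cI f}_\infty\lesssim\norm f_*\wedge\norm f_{L^p(Q)},\qquad\norm{\cI(f-\cA f)}_\infty\lesssim h^{1/2}\norm f_\infty .
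\end{equation}
For the last bound, note that on a step ending before $t-h$ one may replace $DP_{t-s}$ by $D(P_{t-s}-P_{t-t_j})$, whose norm is $O(h(t-s)^{-3/2})$.

The Neumann series of $(1-\cI a)^{-1}$ converges on $C(Q)$, uniformly for $a$ in bounded sets. Hence continuous solutions of $u=y+\cI G(u)$ are unique, and by the implicit function theorem they depend smoothly on $y\in C(Q)$ near any $y$ for which a solution exists.

For $\eta<H$, all moments of $\norm O_\eta$ are finite (see \cite[Proposition 3.1]{DGK2}). By Jensen's inequality the same holds for $\bar O$ and $\delta$, uniformly in $M$.

We shall pass from pointwise to uniform bounds as follows. Suppose that all moments of a H\"older norm of a random field $X$ are bounded uniformly in $M$, and that $\sup_z\norm{X(z)}_{L^p(\Omega)}\lesssim M^{-\gamma}$ for all $p$. Comparing the supremum with the maximum over a grid of cardinality polynomial in $M$, we get
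\begin{equation}\label{eq:sup}
\big\lVert\sup\nolimits_z|X(z)|\big\rVert_{L^p(\Omega)}\lesssim M^{-\gamma+\eps}\qquad\text{for all }p<\infty,\ \eps>0 .
\end{equation}

\begin{lemma}\label{lem:delta}
Let $t\in I_j$ and $i\le j$. Then $\E\delta(t,x)^2\lesssim h^{2H}$. Moreover $\delta(t,x)=\delta_-+\delta_+$ with centred Gaussian summands, where $\delta_+$ is independent of $\cG\vee\cF_{t_i}$ and $\E\delta_-^2\lesssim h^{2H}e^{-(j-i)/2}$.
\end{lemma}

\begin{proof}
We have $\delta(t,x)=\xi((1-\Pi)\zeta)$, where the $k$-th coefficient of $\zeta_r$ is a unimodular constant times $e^{-\lambda_k(t-r)}\mathbf 1_{r<t}$. The projection $\Pi$ acts separately on each step and each mode. On $I_l$ with $l<j$, the operator $1-\Pi$ annihilates the modes of $\zeta$ in $\Lambda_l$. On $I_j$, the modes in $\Lambda_j$ contribute at most $h_j\#\Lambda_j\lesssim h^{2H}$ to the variance. All remaining modes have $\lambda_k>1/h$, and $\sum_{\lambda_k>1/h}\lambda_k^{-1}\lesssim h^{2H}$.

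Let $\delta_-$ and $\delta_+$ be the contributions of the times before and after $t_i$. The kernel of $\delta_+$ is orthogonal to $\mathbb V$ and to all functions supported before $t_i$, which gives the independence. If $l<i$, $r\in I_l$ and $k\notin\Lambda_l$, then
\[
\lambda_k(t-r)\ge\frac{t_j-t_{l+1}}{h_l}=\frac{(j-l-1)(2M-l-1-j)}{2(M-l)-1}\ge\frac{j-i}2 .
\]
Thus $e^{-2\lambda_k(t-r)}\le e^{-(j-i)/2}e^{-\lambda_k(t-r)}$. Integrating over $r$ and summing over $k$ bounds $\E\delta_-^2$.
\end{proof}

In particular $\mu_0=1$, $\mu_1=0$, and all other $\mu_i$ and all $\Gamma_{il}$ are $O(h^{2H})$. Let $|g|,|g'|\le B$ with $B\ge1$. Since $L^{1/2}\lesssim h^{-H}$, we obtain
\begin{equation}\label{eq:Psib}
\norm{\cN(g)}_\infty\lesssim B^2h^{1/2+H},\qquad\norm{(\Psi(g)-g_0)-(\Psi(g')-g'_0)}\lesssim Bh^{2H}\norm{g-g'},
\end{equation}
where the second bound holds both in $\norm\cdot_\infty$ and in $\norm\cdot_*$.

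The next lemma is the reason for the choice of $\mathbb V$ and of the grid.

\begin{lemma}\label{lem:quad}
Let $t\le T$, $\eta\in(0,H)$ and $\gamma\in\{\frac12,1\}$. Let $f$ be deterministic and satisfy, for $s<s'<t$,
\[
\norm{f_s}_{L^2}\le(t-s)^{H-\gamma},\quad\norm{f_s}_{\bH^{\sigma\eta}}\le(t-s)^{H-\eta-\gamma},\quad\norm{f_{s'}-f_s}_{L^2}\le(s'-s)^\eta(t-s')^{H-\eta-\gamma}.
\]
Then the standard deviation of $\int_0^t\langle f_s,\delta_s\rangle\,ds$ is $O(h^{1/2+\eta})$. It is $O(h^{1+\eta})$ if $\gamma=\frac12$ or $t=T$.
\end{lemma}

\begin{proof}
The integral equals $\xi((1-\Pi)\zeta)$ with $\zeta_s=\mathbf 1_{s<t}\int_s^tP_{r-s}f_r\,dr$. Its variance is thus the squared distance from $\zeta$ to $\mathbb V$. Call $I_j$ \emph{far} if $t-t_{j+1}\ge h_j/3$.

The other steps meet $[0,t]$ within $[t-2h,t]$, and if $t=T$ the only such step is the last one, of length $T/M^2$. Since $\norm{\zeta_s}_{L^2}\lesssim(t-s)^{H+1-\gamma}$, they contribute $O(h^{2H+3-2\gamma})$ to the variance, and $O(h^{2+4H})$ if $t=T$. This is sufficient in all cases.

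Let $I_j$ be far and $s\in I_j$, so that $t-s\le4(t-t_{j+1})$. Write
\[
\zeta_s=P_{t_{j+1}-s}\zeta_{t_{j+1}}+\int_s^{t_{j+1}}P_{r-s}f_{t_{j+1}}\,dr+\int_s^{t_{j+1}}P_{r-s}(f_r-f_{t_{j+1}})\,dr .
\]
The $k$-th coefficients of the first two terms lie in the kernel of $\partial_s(\partial_s-\lambda_k)$, and the third term has norm $O(h_j^{1+\eta}(t-s)^{H-\eta-\gamma})$. This deals with the modes in $\Lambda_j$. The projection of $\zeta_s$ onto the other modes has norm at most a constant times
\[
h_j^\eta\int_s^te^{-(r-s)/h_j}(t-r)^{H-\eta-\gamma}\,dr\lesssim h_j^{1+\eta}(t-s)^{H-\eta-\gamma},
\]
because $-1<H-\eta-\gamma<0$. The far steps therefore contribute at most a constant times
\[
h^{2\eta}\sum_{I_j\text{ far}}\int_{I_j}\frac{h_j^2}{(t-s)^{2\gamma-1}}\,(t-s)^{2(H-\eta)-1}\,ds .
\]
The last factor is integrable. The fraction is $O(h^2)$ if $\gamma=\frac12$ and $O(h)$ if $\gamma=1$. If $t=T$ it is $O(h^2)$ in both cases, since $h_j^2\lesssim M^{-2}(T-t_{j+1})$ for $j\le M-2$.
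\end{proof}

\begin{proposition}\label{prop:lin}
Let $0<\eta<\eta'<H$ and $p<\infty$, and let $a$ be deterministic with $\norm a_{\eta'}\le1$. Then, in $L^p(\Omega)$ and uniformly in $a$,
\[
\norm{\cI[a\delta]}_\infty=O(h^{1/2+\eta}),\qquad\norm{\cI[a\delta]_T}_{L^\infty}+\norm{\cI[a\,\cI[a\delta]]}_\infty=O(h^{1+\eta}).
\]
\end{proposition}

\begin{proof}
The fields are Gaussian and $\eta<\eta'$ is arbitrary. By \eqref{eq:I} and \eqref{eq:sup} it thus suffices to bound the standard deviations at a point $(t,x)$. There the two fields equal $\int_0^t\langle a_sk_s,\delta_s\rangle ds$ and $\int_0^t\langle a_s\tilde k_s,\delta_s\rangle ds$, where
\[
k_s=K_{t-s}(x-\cdot),\qquad\tilde k_s=\int_s^tD^*P_{r-s}(a_rk_r)\,dr .
\]
Functions in $\cC^{\sigma\eta'}$ are multipliers of $\bH^{\sigma\eta}$. Hence multiplication by $a$ preserves the hypotheses of Lemma~\ref{lem:quad}, up to a constant.

By \eqref{eq:HK}, the identity $k_s=P_{s'-s}k_{s'}$ and the bound $\norm{(P_r-1)f}_{L^2}\lesssim r^\eta\norm f_{\bH^{\sigma\eta}}$, the function $k$ satisfies these hypotheses with $\gamma=1$. For $\tilde k$, the first two hold with $\gamma=\frac12$, because
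\[
\int_s^t(r-s)^{-1/2-\theta}(t-r)^{H-1}\,dr\lesssim(t-s)^{H-\theta-1/2}\qquad\text{for }\theta\in\{0,\eta\}.
\]
For the third, use $\tilde k_s=P_{s'-s}\tilde k_{s'}+\int_s^{s'}D^*P_{r-s}(a_rk_r)\,dr$, and bound the last term by $(s'-s)^\eta$ times the above integral with $\theta=\eta$.
\end{proof}

We finish with the smoothness properties needed for the interpolation. An event holds \emph{with overwhelming probability} if its complement has probability $O(M^{-n})$ for every $n$. We write $X\prec X'$ if, for every $\eps>0$, $X\le M^\eps X'$ with overwhelming probability. This is the stochastic domination familiar from random matrix theory.

The functions below depend on $M$ and may be defined only up to a random grid point. Such a function $f$ is \emph{regular} if it is smooth on each step and
\[
\max_j\,h_j^{i+|\ell|/\sigma}\norm{\partial_t^i\partial_x^\ell f}_{L^\infty(I_j\times\T^d)}\prec1\qquad\text{for all }i,\ell .
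\]
For $\gamma\ge0$ we write $f\in\cR(\gamma)$ if $f=f^0+f^1$, with $f^0$ regular and $\norm{f^1}_*\prec h^\gamma$.

\begin{lemma}\label{lem:reg}
Let $G$ and all its derivatives have polynomial growth.
\begin{enumerate}
\item[(i)] The functions $\bar Y$ and $\mu_i\mathbf 1_{t>t_1}$ are regular. If $f$ and $f'$ are regular, so are $ff'$, $\bG(f)$ and $\cI f$.
\item[(ii)] If $f\in\cR(\gamma)$, then $\norm{f-\cP f}_*\prec h^\gamma$ and $\cI f\in\cR(\gamma+\frac12)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The term of $\bar Y$ containing $u_0$ is regular by Bernstein's inequality. On $I_j$ the field $\bar O$ contains only modes $k\in\Lambda_j$, and its $k$-th coefficient lies in the kernel of $\partial_t(\partial_t^2-\lambda_k^2)$. After $I_j$ is rescaled to unit length, each $C^n$ norm on this kernel is bounded by the $L^2$ norm, uniformly in $\lambda_kh_j\in[0,1]$. By translation invariance and Parseval's identity, for $t\in I_j$,
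\begin{equation}\label{eq:Obar}
h_j^{2i+2|\ell|/\sigma}\,\E|\partial_t^i\partial_x^\ell\bar O(t,x)|^2\lesssim\sup_s\E\norm{\bar O_s}_{L^2}^2\lesssim1 .
\end{equation}
Gaussian moment bounds and the Sobolev embedding with a large exponent, applied on the rescaled steps, show that $\bar O$ is regular.

Each $\mu_i$ is a multiple of a power of $\E O(t,x)^2-\E\bar O(t,x)^2$. The second term is regular by \eqref{eq:Obar}. The first equals $t+\sum_{k\ne0}(1-e^{-2\lambda_kt})/(2\lambda_k)$, and its $n$-th derivative is $O(t^{-n})$. As $t_1\ge h/2$, it is regular after time $t_1$.

Products and compositions are covered by the chain rule. The bounds on the spatial derivatives of $\cI f$ follow from \eqref{eq:HK}, since $h_j$ decreases with $j$. By interpolation between spatial derivatives, applying $A$ costs a factor $h_j^{-1}$. The bounds on the time derivatives then follow by induction from $\partial_t\cI f=-A\cI f+Df$.

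(ii) On each step the Lebesgue constant of $\cP$ is $O((\log M)^{d+1})$. By Jackson's theorem, $\norm{f^0-\cP f^0}_\infty\prec L^{-n}$ for every $n$. The weight $t+h$ varies by at most a factor $2$ on a step, so $\norm{\cP f^1}_*\prec\norm{f^1}_*$. This proves the first claim.

For the second, put $F_t=P_h(\cI f^1)_{t_j}$ for $t\in I_j$. This function is constant in time on each step and $\norm{\partial_x^\ell F}_\infty\lesssim h^{-|\ell|/\sigma}\norm{f^1}_*$, so it is regular. By \eqref{eq:HK},
\[
\norm{(\cI f^1-F)_t}_{L^\infty}\lesssim\norm{f^1}_*\int_0^t\frac{(t-s)^{-1/2}\wedge h(t-s)^{-3/2}}{(s+h)^{1/2}}\,ds\lesssim\frac{h^{1/2}\norm{f^1}_*}{(t+h)^{1/2}},
\]
as one sees by splitting the integral at $t/2$. Since $\cI f^0+F$ is regular, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We state three propositions, deduce the theorem, and then prove them. In all three, Assumptions~\ref{ass:1} and~\ref{ass:2} are in force. Let $\tilde u$ be the solution with truncated initial condition, that is,
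\[
\tilde u=\bar Y+\delta+\tilde v,\qquad\tilde v=\cI G(\tilde u).
\]
By Assumption~\ref{ass:2}(a) and \eqref{eq:I}, all moments of $\norm u_\eta$ and $\norm{\tilde u}_\eta$, $\eta<H$, are bounded uniformly in $M$. Write $\E_\cG$ and $\Cov_\cG$ for the conditional expectation and covariance, and put
\[
\bar v=\E_\cG\tilde v,\qquad m=\bar Y+\bar v,\qquad e=\tilde v-\bar v,\qquad\text{so that}\quad\tilde u=m+\delta+e .
\]

\begin{proposition}\label{prop:fluct}
Let $X=e$ or $X=v-\tilde v$. For all $\eta<H$ and $p<\infty$ we have $\norm X_\infty=O(h^{1/2+\eta})$ and $\norm{X_T}_{L^\infty}=O(h^{1+\eta})$ in $L^p(\Omega)$.
\end{proposition}

\begin{proposition}\label{prop:closure}
We have $\norm{\bar v-\cI\Psi(\bG(m))}_\infty\prec h^\rho$.
\end{proposition}

\begin{proposition}\label{prop:scheme}
We have $\norm{\bar v-W}_\infty\prec h^\rho$. With overwhelming probability, all iterates in \eqref{eq:scheme} satisfy $\norm{W^{[r]}}_\infty\le\norm{\bar v}_\infty+2$.
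\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(i) Represent $g$ on each step by its Fourier coefficients at the $L+1$ nodes. On $I_j$, the function $\cA\cN(g)$ is obtained by applying $O(L^3)$ deterministic Fourier multipliers to the nodal values of $g$ on the last $L+1$ steps, and forming $O(L)$ products with the nodal values on $I_j$. The values of $\cI\Psi(g)$ at the nodes and at $t_{j+1}$ are obtained from this, from $g$ and from $W_{t_j}$ by $O(L^2)$ further multipliers. The symbols of these multipliers, and the coefficients expressing $\bar Y$ at the nodes, are the weights of the scheme. All trigonometric polynomials involved have degree at most $2N_j$. With the fast Fourier transform, step $j$ costs $O(L^3N_j^d\log M)$ operations, and \eqref{eq:dim} gives the claim.

(iii) By Propositions~\ref{prop:fluct} and~\ref{prop:scheme}, $\norm{v_T-W_T}_{L^\infty}\prec h^\rho$. In particular, with overwhelming probability the truncation in the definition of $U^M$ is inactive, and $\norm{u_T-U^M}_{L^\infty}\prec h^\rho$. This error is always at most $M+\norm v_\infty$, so H\"older's inequality on the exceptional event gives the moment bound.

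(ii) Let $G_n\in C_c^\infty(\R)$ agree with $G$ on $[-n,n]$. Then (iii) and the three propositions apply to $G_n$. On the event $\Omega_n=\{\norm Y_\infty+\norm v_\infty+3<n\}$ the solutions for $G$ and $G_n$ coincide. By Lemma~\ref{lem:delta} and \eqref{eq:sup}, $\norm{Y-\bar Y}_\infty\to0$ in probability. Propositions~\ref{prop:fluct} and~\ref{prop:scheme} now show that on $\Omega_n$, outside an event of vanishing probability, the scheme for $G_n$ evaluates its nonlinearity only in $(-n,n)$. It then coincides with the scheme for $G$. Since $\p(\Omega_n)\to1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fluct}]
If $X=\cI[a(\varphi+X)]$, then
\begin{equation}\label{eq:two}
X=\cI[a\varphi]+(1-\cI a)^{-1}\cI[a\,\cI[a\varphi]].
\end{equation}
This applies to $X=v-\tilde v$, with $a=\int_0^1G'(\theta u+(1-\theta)\tilde u)\,d\theta$ and $\varphi_t=P_t(1-S_{h^{-1/\sigma}})u_0$. Summing over Littlewood--Paley blocks gives $\norm{\varphi_t}_{L^\infty}\lesssim h^\eta e^{-ct/h}$. By \eqref{eq:HK}, up to powers of $\norm a_\infty$, the first term in \eqref{eq:two} is $O(h^{1/2+\eta})$ at all times and $O(h^{1+\eta})$ at time $T$. Likewise,
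\[
\norm{\cI[a\,\cI[a\varphi]]}_\infty\lesssim\norm a_\infty^2\int_0^T\norm{\varphi_s}_{L^\infty}\,ds\lesssim\norm a_\infty^2h^{1+\eta}.
\]
Assumption~\ref{ass:2}(b) concludes this case.

For $e$ we use the rotation argument of Maurey and Pisier \cite{Pisier}. Let $\delta'$ be a copy of $\delta$, independent of $\xi$, and put
\[
\delta^\theta=\delta\cos\theta+\delta'\sin\theta,\qquad\varphi^\theta=-\delta\sin\theta+\delta'\cos\theta .
\]
For each $\theta$ the fields $\bar Y$, $\delta^\theta$, $\varphi^\theta$ are independent, and the last two have the law of $\delta$. Let $u^\theta=\bar Y+\delta^\theta+v^\theta$ with $v^\theta=\cI G(u^\theta)$. Then $v^0=\tilde v$ and $\E[v^{\pi/2}\,|\,\xi]=\bar v$, so
\[
e=-\int_0^{\pi/2}\E[\partial_\theta v^\theta\,|\,\xi]\,d\theta .
\]
The function $X=\partial_\theta v^\theta$ satisfies \eqref{eq:two} with $a=G'(u^\theta)$ and $\varphi=\varphi^\theta$. Here $a$ is independent of $\varphi^\theta$ and has the law of $G'(\tilde u)$, so $\norm a_{\eta'}$ has bounded moments for every $\eta'<H$. Apply Proposition~\ref{prop:lin} conditionally on $a$, then Assumption~\ref{ass:2}(b), and finally Jensen's inequality.
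\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closure}]
In this proof $O(\cdot)$ refers to every $L^p(\Omega)$, uniformly in the space-time point. Fix $z=(t,x)$ with $t\in I_j$, and $\eta\in[H/2,H)$. By Lemma~\ref{lem:delta} and Proposition~\ref{prop:fluct}, both $\delta^{q+1}$ and $e^2$ are $O(h^\rho)$. Taylor's formula gives
\[
G(\tilde u)=\sum_{i=0}^q\frac{G^{(i)}(m)}{i!}\,\delta^i+\sum_{i=0}^q\frac{G^{(i+1)}(m)}{i!}\,\delta^ie+O(h^\rho).
\]
Since $\delta$ is independent of $\cG$ and $\E_\cG e=0$,
\begin{equation}\label{eq:EG}
\E_\cG G(\tilde u)=\sum_{i=0}^q\mu_iG^{(i)}(m)+\sum_{i=1}^q\frac{G^{(i+1)}(m)}{i!}\,\E_\cG[\delta^ie]+O(h^\rho).
\end{equation}
By the equation for $\tilde v$,
\[
\E_\cG[\delta(z)^ie(z)]=\int_0^t\int_{\T^d}K_{t-s}(x-y)\Cov_\cG\big(\delta(z)^i,G(\tilde u(s,y))\big)\,dy\,ds .
\]

Suppose first that $j>L$ and $s\le t_{j-L}$, and decompose $\delta(z)$ at time $t_{j-L}$ as in Lemma~\ref{lem:delta}. As $\tilde u(s,y)$ is $\cF_{t_{j-L}}$-measurable, we may subtract $\delta_+^i$ from $\delta(z)^i$ without changing the covariance. The covariance is therefore $O(e^{-L/4})$, which is smaller than any power of $h$.

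For the remaining $s$ we have $t-s\le(L+1)h$, and we insert
\[
G(\tilde u)=\sum_{l=0}^q\frac{G^{(l)}(m)}{l!}\,\delta^l+O(h^{1/2+\eta}).
\]
The remainder is multiplied by $\delta(z)^i=O(h^H)$ and integrated against a kernel of mass $O((Lh)^{1/2})$. It contributes $O(L^{1/2}h^{1+H+\eta})$, which is $O(h^\rho)$ because $\kappa/2\le\eta$. The sum produces exactly the integrals in \eqref{eq:N}. Hence \eqref{eq:EG} becomes
\[
\E_\cG G(\tilde u)=\Psi(\bG(m))+(1-\cA)\cN(\bG(m))+O(h^\rho).
\]
Now apply $\cI$, recalling that $\bar v=\cI\E_\cG G(\tilde u)$. The last term is controlled by the $L^p(Q)$ bound in \eqref{eq:I}. The middle term gives $O(h^{1/2}h^{1/2+H})$ in the supremum norm, by \eqref{eq:I} and \eqref{eq:Psib}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
Let $R=1+\norm{\bar v}_\infty$. Let $J\le M-1$ be the largest index such that $\norm{W_{t_j}}_{L^\infty}\le R$ for all $j\le J$. Until the end of the proof all functions are restricted to $[0,t_{J+1}]$.

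\emph{Step 1: the iteration.} As long as all earlier iterates are bounded by $R+1$, the current $g^{[r]}$ is bounded by
\[
B=C(\log M)^{d+1}(R+\norm{\bar Y}_\infty)^C\prec1 .
\]
By \eqref{eq:I} and \eqref{eq:Psib} we then have $\norm{W^{[r]}_t-W_{t_j}}_{L^\infty}\le C'h^{1/4}B^2$ for $t\in I_j$. The event $\{C'h^{1/4}B^2\le1\}$ has overwhelming probability. On it, induction shows that all iterates on the steps $j\le J$ are bounded by $R+1$.

Successive $g^{[r]}$ differ only on $I_j$, where $\cI$ has norm $O(h^{1/2})$. By \eqref{eq:Psib}, each iteration reduces the difference of successive iterates by a factor $\prec h^{1/2}$, uniformly in $j$. Thus $\norm{W^{[3]}-W^{[2]}}_\infty\prec h^{3/2}$. With $V=\bar Y+W$ we obtain
\begin{equation}\label{eq:iter}
\norm V_\infty+\norm g_\infty\prec1,\qquad\norm{g-\cP\bG(V)}_\infty\prec h^{3/2}.
\end{equation}

\emph{Step 2: the interpolation error.} Suppose that $V\in\cR(\gamma)$ for some $\gamma\in[0,\rho]$. By Lemma~\ref{lem:reg}(i) and the mean value theorem, $\bG(V)\in\cR(\gamma)$. Since $\rho<3/2$, Lemma~\ref{lem:reg}(ii) and \eqref{eq:iter} give
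\begin{equation}\label{eq:interp}
\norm{g-\bG(V)}_*\prec h^\gamma,
\end{equation}
and in particular $g\in\cR(\gamma)$. In the decomposition
\[
\Psi(g)=\Big(g_0+\sum_{i=2}^q\mu_i\mathbf 1_{t>t_1}g_i\Big)+\Big(\sum_{i=2}^q\mu_i\mathbf 1_{t\le t_1}g_i+\cA\cN(g)\Big),
\]
the first bracket lies in $\cR(\gamma)$. The second has $\norm\cdot_*$-norm $\prec h^{1/2+H}$, by \eqref{eq:Psib} and because the weight is $O(h^{1/2})$ on the first step. By Lemma~\ref{lem:reg}, $V=\bar Y+\cI\Psi(g)$ lies in $\cR((\gamma+\frac12)\wedge\rho)$. By \eqref{eq:iter} we may start from $\gamma=0$. After three rounds we reach $\gamma=\rho$, so \eqref{eq:interp} holds with this value.

\emph{Step 3: stability.} The error $X=\bar v-W=m-V$ satisfies
\[
X=\big(\bar v-\cI\Psi(\bG(m))\big)+\cI\big[\Psi(\bG(m))-\Psi(\bG(V))\big]+\cI\big[\Psi(\bG(V))-\Psi(g)\big].
\]
The first term is $\prec h^\rho$ by Proposition~\ref{prop:closure}. So is the third, by \eqref{eq:I}, \eqref{eq:Psib} and \eqref{eq:interp}. Put $a=\int_0^1G'(\theta m+(1-\theta)V)\,d\theta$. By \eqref{eq:Psib} the second term differs from $\cI[aX]$ by $\prec h^{2H}\norm X_\infty$. Assumption~\ref{ass:2}(b), applied to extensions that are constant in time after $t_{J+1}$, yields
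\[
\norm X_\infty\prec h^\rho+h^{2H}\norm X_\infty,\qquad\text{hence}\quad\norm X_\infty\prec h^\rho .
\]
In particular $\norm{W_{t_{J+1}}}_{L^\infty}\le R$ with overwhelming probability. By the definition of $J$ this forces $J=M-1$, so the bounds hold on $[0,T]$.
\end{proof}

\begin{remark}
For \eqref{B} one may take $\Psi(g)=g_0$, so that the scheme simply solves the Burgers equation driven by $\Pi\xi$. Indeed, $\mu_2G''$ is constant in space and is annihilated by $D$. Moreover $\cN(\bG(m))=4\int(K_{t-s}\Gamma_{11})*m_s\,ds$, where $K$ is odd, $\Gamma_{11}$ is even, and $|\Gamma_{11}(t,s,\cdot)|\lesssim h^{1/2}e^{-(t-s)/(4h)}$ by Lemma~\ref{lem:delta}. Subtracting $m_s(x)$ inside the convolution shows that this term is $O(h^{1+\eta}\norm m_\eta)$ for all $\eta<1/4$. So Proposition~\ref{prop:closure} holds for the simpler $\Psi$, and the rest of the proof is unchanged.
\end{remark}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

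Choose $b\in\R$ with $G''(b)\ne0$, and a continuous function $u^\circ$ that equals $u_0$ at time $0$ and $b$ on $[T/2,T]\times\T^d$. Put $y^\circ=u^\circ-\cI G(u^\circ)$. For $y$ near $y^\circ$ in $C(Q)$, the solution of $u=y+\cI G(u)$ exists and $F(y)=\langle\nu,u_T\rangle$ is a smooth function of $y$. The Cameron--Martin space of $O$ contains all smooth functions vanishing at time $0$. Hence $Y$ lies in every neighbourhood of $y^\circ$ with positive probability.

\begin{proposition}\label{prop:convex}
After possibly replacing $\nu$ by $-\nu$, there are $r,c>0$ such that for every integer $B\ge1$ and all large $M$ there is a linear space $\Phi$ of smooth functions, compactly supported in $(0,T)\times\T^d$, with the following properties. The implicit constants may depend on $B$.
\begin{enumerate}
\item[(i)] $cBM^{1+d/\sigma}\le\dim\Phi\lesssim M^{1+d/\sigma}$, and $\Phi$ involves only modes with $|k|_\infty\le2M^{1/\sigma}$.
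\item[(ii)] For $\varphi\in\Phi$, $\norm{(\partial_t+A)\varphi}_{L^2(Q)}\asymp M\norm\varphi_{L^2(Q)}$ and $\norm\varphi_\infty+M^{-1}\norm{\nabla_{t,x}\varphi}_\infty\lesssim M^{1-H}\norm\varphi_{L^2(Q)}$.
\item[(iii)] For $\varphi\in\Phi$ and $\norm{y-y^\circ}_\infty<2r$, $F''(y)[\varphi,\varphi]\ge c\norm\varphi_{L^2(Q)}^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the Hessian.} We have $((1-\cI a)^{-1}\cI f)_t=\int_0^tR_a(t,s)f_s\,ds$, where
\[
R_a(t,s)=\sum_{n\ge0}\int_{s<r_1<\dots<r_n<t}DP_{t-r_n}a_{r_n}DP_{r_n-r_{n-1}}\cdots a_{r_1}DP_{r_1-s}\,dr_1\cdots dr_n .
\]
By \eqref{eq:HK}, uniformly for $a$ in bounded sets,
\begin{equation}\label{eq:R}
\norm{R_a(t,s)}_{L^p\to L^p}\lesssim(t-s)^{-1/2},\qquad\norm{R_a(t,s)}_{L^1\to L^\infty}\lesssim(t-s)^{-1/2-d/\sigma}.
\end{equation}
For the second bound, pass from $L^1$ to $L^\infty$ on the longest of the $n+1$ time gaps. The same bounds hold for $R_a-R_{a'}$ with an additional factor $\norm{a-a'}_\infty$. Differentiating the equation twice gives, with $a=G'(u)$,
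\[
F''(y)[\varphi,\varphi]=\int_Q\psi\,(\varphi+\mathcal K\varphi)^2,\quad\psi_s=G''(u_s)R_a(T,s)^*\nu,\quad(\mathcal K\varphi)_t=\int_0^tR_a(t,s)(a_s\varphi_s)\,ds .
\]

Let $T/2<s_1<s_2<s_3<T$, and consider $\varphi$ supported in the time interval $[s_1,s_2]$. By \eqref{eq:R}, $\psi$ is integrable on $Q$ and bounded up to time $s_3$. Also, $\mathcal K$ is bounded from $L^2([s_1,s_2]\times\T^d)$ into $L^2(Q)$ and into $L^\infty([s_3,T]\times\T^d)$. In these norms $\psi$ and $\mathcal K$ are Lipschitz functions of $y$. Therefore, near $y^\circ$,
\begin{equation}\label{eq:Lip}
|F''(y)[\varphi,\varphi]-F''(y^\circ)[\varphi,\varphi]|\lesssim\norm{y-y^\circ}_\infty\norm\varphi_{L^2(Q)}^2 .
\end{equation}

\emph{Step 2: the space $\Phi$.} From now on $y=y^\circ$. For $s\ge T/2$ we have $R_a(t,s)=De^{(t-s)(G'(b)D-A)}$. Since $D^*\nu\ne0$, the function $\psi$ is smooth and not identically zero on $(T/2,T)\times\T^d$. After a change of sign of $\nu$ it is positive somewhere. Taking for $\chi^2$ a translated Fej\'er kernel, we find $s_1<s_2$, $c_0>0$ and a real trigonometric polynomial $\chi$ with
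\[
\int_{\T^d}\chi^2=1,\qquad\int_{\T^d}\psi_s\chi^2\ge4c_0\quad\text{for }s\in[s_1,s_2].
\]
The average of a continuous function over the shifts in $N^{-1}\Z^d$ tends to its integral as $N\to\infty$. We can thus fix an integer $N$ such that every $N^{-1}\Z^d$-periodic $p$ satisfies
\begin{equation}\label{eq:pos}
\tfrac12\norm p_{L^2}^2\le\norm{\chi p}_{L^2}^2\le2\norm p_{L^2}^2,\qquad\int_{\T^d}\psi_s\chi^2p^2\ge2c_0\norm p_{L^2}^2\quad\text{for }s\in[s_1,s_2].
\end{equation}
Fix a nonzero $\theta\in C_c^\infty(0,1)$ with $\int\theta=0$. Divide $[s_1,s_2]$ into $BM$ equal intervals, and let $\theta_i$ be $\theta$ rescaled to the $i$-th one. Let $\Phi$ consist of the functions
\[
\varphi(t,x)=\chi(x)\sum_{i=1}^{BM}\theta_i(t)p_i(x),
\]
where the $p_i$ are real trigonometric polynomials with frequencies in $N\Z^d\cap[-M^{1/\sigma},M^{1/\sigma}]^d$. Property (i) is clear. Property (ii) follows from scaling, from Bernstein's inequalities together with $(1+d/\sigma)/2=1-H$, and from the orthogonality of $\partial_t\varphi$ and $A\varphi$ in $L^2(Q)$.

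\emph{Step 3: convexity.} By \eqref{eq:pos}, $\int_Q\psi\varphi^2\ge c_0\norm\varphi_{L^2(Q)}^2$ on $\Phi$. On the $k$-th mode, $\mathcal K$ acts as a Hilbert--Schmidt operator in time, with operator norm $O((1+|k|)^{\alpha-\sigma})$. So $\mathcal K$ is compact into $L^2(Q)$. By smoothing it is also compact into $L^\infty([s_3,T]\times\T^d)$. As $\int\theta=0$, any sequence of unit vectors $\varphi\in\Phi$ converges weakly to zero as $M\to\infty$. Hence
\[
F''(y^\circ)[\varphi,\varphi]\ge(c_0-o(1))\norm\varphi_{L^2(Q)}^2
\]
uniformly on $\Phi$, and \eqref{eq:Lip} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathbb F=(\partial_t+A)\Phi$ and $n=\dim\mathbb F=\dim\Phi$, and note that $\cS\mathbb F=\Phi$. Let $\xi_{\mathbb F}$ be the component of $\xi$ in $\mathbb F$, a standard Gaussian vector. By property (ii), the field $\cS\xi_{\mathbb F}$ has pointwise variance $O(M^{-2H})$, and the moments of its Lipschitz constant are polynomial in $M$. Taking the maximum over a fine grid, we see that $\E\norm{\cS\xi_{\mathbb F}}_\infty\to0$.

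Reveal to the algorithm its seed and the component of $\xi$ orthogonal to $\mathbb F$. Each real measurement then reveals at most one linear functional of $\xi_{\mathbb F}$. By property (i), in both classes there are at most $CM^{1+d/\sigma}$ measurements that reveal anything new, with $C$ independent of $B$. Fix $B$ so that this number is at most $n/2$.

Conditioning a standard Gaussian vector on a linear functional leaves a standard Gaussian vector on the kernel of that functional. By induction, given all the information, the component $\zeta$ of $\xi_{\mathbb F}$ in the common kernel of the observed functionals is standard Gaussian on that kernel, whose dimension is at least $n/2$. We have $Y=Y'+\cS\zeta$, where $Y'$ and $Z$ are determined by the information. The projection of $\xi_{\mathbb F}$ onto a fixed subspace is a conditional expectation of $\xi_{\mathbb F}$. So Jensen's inequality, applied conditionally on the information, gives $\E\norm{\cS\zeta}_\infty\le\E\norm{\cS\xi_{\mathbb F}}_\infty\to0$. Consequently, the event
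\[
\Omega_0=\big\{\norm{Y'-y^\circ}_\infty<r,\ \norm{\cS\zeta}_\infty<r,\ \norm\zeta_{L^2(Q)}\ge\sqrt n/2\big\}
\]
has probability at least $p_0-o(1)$, uniformly over the algorithms, where $p_0=\p(\norm{Y-y^\circ}_\infty<r/2)>0$.

Now reveal also the line spanned by $\zeta$, and write $\zeta=s\omega$ with a unit vector $\omega$ determined by what has been revealed. If $\norm{Y'-y^\circ}_\infty<r$, orient $\omega$ so that $F'(Y')[\cS\omega]\ge0$. Conditionally, $s$ is symmetric and $|s|$ has a chi distribution, so the density of $s$ is at most $1$. Since $\Omega_0$ is invariant under $s\mapsto-s$, we have $\p(\Omega_0\cap\{s>0\})=\p(\Omega_0)/2$.

On this event $\langle\nu,u_T\rangle=f(s)$, where $f(\tau)=F(Y'+\tau\cS\omega)$. By properties (ii) and (iii), $f''\gtrsim M^{-2}$ for $0\le\tau<r/\norm{\cS\omega}_\infty$. Also $f'(0)\ge0$. On the part of this interval where $\tau\ge\sqrt n/2$ we therefore have
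\[
f'(\tau)\gtrsim\sqrt n\,M^{-2}\gtrsim M^{-1-H},
\]
say $f'(\tau)\ge c_1M^{-\rho}$. The set of such $\tau$ with $|f(\tau)-Z|<\eps c_1M^{-\rho}$ has length at most $2\eps$. Hence
\[
\p\big(|\langle\nu,u_T\rangle-Z|\ge\eps c_1M^{-\rho}\big)\ge p_0/2-2\eps-o(1),
\]
and it remains to take $\eps=p_0/8$.
\end{proof}

\section{Examples}\label{sec:ex}

Global solvability of \eqref{B} and \eqref{CH} goes back to \cite{DPDT} and \cite{DPD,CW}. We need bounds that are polynomial in the data, so we give the proofs.

\begin{proposition}\label{prop:ex}
Assumption~\ref{ass:2} holds for \eqref{B} and \eqref{CH} with $\eta_0=1/10$. In particular, for $u_0$ as in Assumption~\ref{ass:1}, the solution is global.
\end{proposition}

\begin{proof}
\emph{Property (b).} Put $w=(1-\cI a)^{-1}f-f$. Then $w=\cI[aw+af]$, and $w$ has spatial mean zero. By approximation we may assume that $a$ and $f$ are smooth.

For \eqref{B} we have $w=\partial_xz$, where $\partial_tz=\partial_x^2z+a\partial_xz+af$ and $z_0=0$. The maximum principle gives $\norm z_\infty\le T\norm{af}_\infty$. For \eqref{CH} we have $a\ge-1$, and testing with $(-\Delta)^{-1}w$ gives, in the homogeneous $\bH^{-1}$ norm,
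\[
\tfrac12\tfrac d{dt}\norm w_{\bH^{-1}}^2+\norm{\nabla w}_{L^2}^2\le2\norm w_{L^2}^2+\norm{af}_\infty^2\le\norm{\nabla w}_{L^2}^2+\norm w_{\bH^{-1}}^2+\norm{af}_\infty^2 .
\]
In both cases $\sup_t\norm{w_t}_{\bH^{-1}}\lesssim\norm{af}_\infty$, and $\norm{P_r}_{\bH^{-1}\to L^\infty}\lesssim r^{-1}$ for $r\le1$. Restarting the mild formula at time $(t-r)\vee0$ yields
\[
\norm w_\infty\lesssim r^{-1}\norm{af}_\infty+r^{1/2}\norm a_\infty\norm w_\infty .
\]
Choosing for $r$ a small multiple of $(1+\norm a_\infty)^{-2}$ proves (b).

For (a), let $R=2+\norm y_{1/10}$ and $v=u-y$. By local well-posedness it suffices to bound $v$ on any interval $[0,T']$ on which it exists. In the rest of the proof $\lesssim$ may hide fixed powers of $R$.

\emph{Property (a) for \eqref{B}.} Mollifying in space and time, write $y=y^1+y^2$ with $\norm{y^1}_{C^2(Q)}\lesssim1$ and $\norm{y^2}_\infty\le1$. Then $w=v+y^1$ solves
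\[
\partial_tw=\partial_x^2w+\partial_x(w+y^2)^2+(\partial_t-\partial_x^2)y^1 .
\]
Since $\int w^2\partial_xw=0$, testing with $w$ gives $\frac d{dt}\norm w_{L^2}^2\le C\norm w_{L^2}^2+CR^C$ with $C$ independent of $R$. Thus $\sup_t\norm{u_t}_{L^2}\lesssim1$. By \eqref{eq:HK}, the norms of $\partial_xP_t$ from $L^1$ to $L^4$ and from $L^2$ to $L^\infty$ are $O(t^{-7/8})$ and $O(t^{-3/4})$. The mild formula therefore gives first $\sup_t\norm{u_t}_{L^4}\lesssim1$ and then $\norm u_\infty\lesssim1$.

\emph{Property (a) for \eqref{CH}.} The function $v$ has mean zero and solves $\partial_tv+\Delta^2v=\Delta G(v+y)$. Testing with $(-\Delta)^{-1}v$ gives $\int_0^{T'}\norm v_{L^4}^4\,dt\lesssim1$. Testing with $v$ and using $|G(v+y)-v^3|\lesssim1+v^2$ then gives
\begin{equation}\label{eq:L2}
\sup_t\norm{v_t}_{L^2}^2+\int_0^{T'}\big(\norm{\Delta v}_{L^2}^2+\norm{v\nabla v}_{L^2}^2\big)\,dt\lesssim1 .
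\end{equation}
Put $\mathcal E(t)=1+\norm{\nabla v_t}_{L^2}^2+\norm{v_t}_{L^4}^4$. For $d\le3$, the Gagliardo--Nirenberg inequality and \eqref{eq:L2} give $\mathcal E\lesssim1+\norm{\Delta v}_{L^2}^{3/2}$. Hence, for every interval $I\subset[0,T']$,
\begin{equation}\label{eq:short}
\int_I\mathcal E(t)\,dt\lesssim|I|^{1/4}.
\end{equation}

Since $y$ is not differentiable, we remove a high-frequency part of $v$ before using the free energy. Let $B=1+\sup_{t\le T'}\norm{v_t}_{L^\infty}$ and
\[
y^B=S_By,\qquad\varrho=G(v+y)-G(v+y^B),\qquad z=\cI(1-S_B)\varrho,\qquad w=v-z .
\]
As $y$ is bounded in $\cC^{2/5}$, we have $|\nabla y^B|\lesssim B^{3/5}$ and $|\varrho|\lesssim B^{-2/5}(1+v^2)$. Summing over Littlewood--Paley blocks gives $\norm{\nabla^nz_t}_{L^p}\lesssim B^{n-2}\sup_s\norm{\varrho_s}_{L^p}$ for $n=0,1$. Therefore
\[
\norm z_\infty\lesssim1,\qquad\norm{\nabla z}_\infty\lesssim B^{3/5},\qquad\sup_t\norm{\nabla z_t}_{L^2}\lesssim1 .
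\]
The function $w$ solves
\[
\partial_tw=\Delta(-\Delta w+w^3+f),\qquad f=G(v+y^B)-(v-z)^3+S_B\varrho .
\]
The terms $v^3$ in $f$ cancel, and $\norm{\nabla S_B\varrho}_{L^2}\lesssim B\norm\varrho_{L^2}$. Hence
\[
\norm{\nabla f}_{L^2}^2\lesssim\norm{(1+|v|)\nabla v}_{L^2}^2+B^{6/5}\mathcal E .
\]
By maximal regularity $w\in L^2_t\bH^3$ and $\partial_tw\in L^2_t\bH^{-1}$. We may thus test with $-\Delta w+w^3$, which gives
\[
\tfrac d{dt}\Big(\tfrac12\norm{\nabla w}_{L^2}^2+\tfrac14\norm w_{L^4}^4\Big)\le\tfrac14\norm{\nabla f}_{L^2}^2 .
\]

Let $\tau=B^{-6/5}$ and $t\le T'$. If $t\le\tau$, put $s=0$. Otherwise use \eqref{eq:short} to pick $s\in[t-\tau,t]$ with $\mathcal E(s)\lesssim\tau^{-3/4}$. Integrating from $s$ to $t$ and using \eqref{eq:L2} and \eqref{eq:short}, we find
\[
\norm{v_t}_{L^4}^4\lesssim\tau^{-3/4}+B^{6/5}\tau^{1/4}\lesssim B^{9/10}.
\]
Finally, restart the mild formula at time $(t-r)\vee0$, where $r\le1$. Since $\norm{P_r}_{L^4\to L^\infty}\le Cr^{-3/16}$,
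\[
B\le1+CR^Cr^{-3/16}B^{9/40}+Cr^{1/2}(B+R)^3,
\]
with $C$ independent of $R$. If $B\ge R$, take for $r$ a small multiple of $B^{-4}$, so that the last term is at most $B/2$. This gives $B\lesssim B^{39/40}$, hence $B\lesssim1$.
\end{proof}

\end{document}
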